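\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\G{\Gamma}
\newcommand\tO{\widetilde{O}}
\newcommand\tQ{\widetilde{Q}}
\newcommand\Inv{\operatorname{Inv}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Almost all minimal covering systems are frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n)$ be the number of minimal covering systems of the integers with $n$ elements. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba found $\log C(n)$ up to a factor $1+o(1)$. Their work was guided by the conjecture that almost every such system is close to a \emph{frame}.

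We prove this conjecture in an exact form: all but a proportion $O(n^{-1/20})$ of these systems consist of a frame and one further progression. We also obtain an asymptotic formula for $C(n)$ itself.
\end{abstract}

\maketitle

\section{Introduction}

A finite family of arithmetic progressions is a \emph{covering system} if its union is $\Z$, and it is \emph{minimal} if none of its members can be omitted. The subject goes back to Erd\H{o}s~\cite{E50}, whose best-known question, on the least modulus, was answered by Hough~\cite{H}. In~\cite{E52} Erd\H{o}s showed that the number $C(n)$ of minimal covering systems of size $n$ is finite, and raised the problem of estimating it. A theorem of Simpson~\cite{Simp} gives $\log C(n)=O(n^2)$. The strongest result known to us is that of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}:
\begin{equation}\label{eq:old}
\log C(n)=\Big(\frac{4\sqrt\tau}{3}+o(1)\Big)\frac{n^{3/2}}{(\log n)^{1/2}},\qquad\text{where}\quad \tau=\sum_{e\ge1}w_e^2\quad\text{and}\quad w_e=\log\frac{e+1}{e}.
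\end{equation}

Their lower bound comes from the following construction. Take an integer $z$ and primes $q_1,\dots,q_k$, not necessarily distinct, with product $N$. Suppose that $q_i$ is the $e$th occurrence of the prime $p$. For each $1\le a<p$, choose a \emph{cofactor} $d\mid q_1\cdots q_{i-1}$ with $p\nmid d$, and form the progression
\[
\big(z+ap^{e-1}\bmod p^e\big)\cap\big(z\bmod d\big).
\]
These $p-1$ progressions are the \emph{layer} of $(p,e)$. The layers together form a \emph{frame} on $z\bmod N$, and we call $q_1\dots q_k$ a \emph{word} of the frame. A frame may have many words. Its union is the complement of $z\bmod N$, and its size is $\G(N):=\sum_i(q_i-1)$.

Let $\Phi(N)$ be the number of frames on $0\bmod N$. Write $d(N)$ for the number of divisors of $N$, and $v_p(N)$ for the exponent of $p$ in $N$. Every frame has a prime $p\mid N$ such that $p^{v_p(N)}$ divides no cofactor. Inclusion--exclusion over these primes, as in Robinson's enumeration of acyclic digraphs~\cite{R}, gives $\Phi(1)=1$ and
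\[
\Phi(N)=-\sum_{s\mid N,\ s>1}\mu(s)\,\Phi(N/s)\prod_{p\mid s}\Big(\frac{d(N/s)}{v_p(N)}\Big)^{p-1}\qquad(N>1),
\]
where $\mu$ is the M\"obius function. Our first theorem determines $C(n)$ asymptotically.

\begin{theorem}\label{thm:count}
As $n\to\infty$,
\[
C(n)=\big(1+o(1)\big)\,\frac{\sqrt\tau}{(2\log2)\sqrt{n\log n}}\sum_{N\,:\,\G(N)=n-1}N\,d(N)\,\Phi(N).
\]
\end{theorem}

It is conjectured informally in~\cite[Section~2]{BBMST} that a typical minimal covering system is close to a frame. The structure theorem proved there is weaker. It gives a generalized frame, which need not have a common centre and may lack a small proportion of its members. We show that no approximation is needed.

\begin{theorem}\label{thm:structure}
All but a proportion $O(n^{-1/20})$ of the minimal covering systems of size $n$ consist of a frame on some class $z\bmod N$ and one progression containing that class.
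\end{theorem}

We have not tried to optimize the exponent $1/20$. To compare Theorem~\ref{thm:count} with~\eqref{eq:old}, let $Q(N)$ be the sum of $\max\{(p-1)w_f,\,(q-1)w_e\}$ over the unordered pairs of prime powers $p^e,q^f>1$ that divide $N$ and have $p\ne q$.

\begin{corollary}\label{cor:log}
We have
\[
\log C(n)=\max_{\G(N)=n-1}Q(N)+\Theta\big(\sqrt n\,(\log n)^{3/2}\big).
\]
Moreover, with $c_0=\frac{11}{3}+\log\tau+\frac2\tau\sum_{e\ge1}w_e^2\log(1/w_e)$,
\[
\log C(n)=\frac{4\sqrt\tau}{3}\cdot\frac{n^{3/2}}{\big(\log n+\log\log n-c_0+o(1)\big)^{1/2}}.
\]
\end{corollary}

From~\cite{BBMST} we take the notion of a frame, the use of digits as coordinates, the order in which the coordinates are listed, and the idea of using the local lemma to find nearly complete layers. We do not use their structure theorem. The device of altering one digit of an uncovered point is familiar from the lower bounds of Zn\'am~\cite{Z} and Simpson~\cite{Simp}. The boxes of Section~\ref{sec:explore} are related to the matching proof of Tarsi's lemma~\cite{AL}.

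\section{Preliminaries and an outline of the proof}

A \emph{coordinate} is a pair $u=(p,e)$ with $p$ prime and $e\ge1$. It lies \emph{over} $p$, and its \emph{successors} are the $(p,e')$ with $e'>e$. Set
\[
c_u=p-1,\qquad w_u=w_e,\qquad y_u=c_u/w_u,\qquad \kappa_u=\log e+w_u/2=\tfrac12\log\big(e(e+1)\big).
\]
A set $X$ of coordinates has \emph{mass} $\G(X)=\sum_{u\in X}c_u$ and \emph{weight} $w(X)=\sum_{u\in X}w_u$. We identify an integer $N$ with the set $\{(p,e):p^e\mid N\}$, so that $w(N)=\log d(N)$. We also identify the letters of a word with the coordinates of its product. At most $\exp w(X)$ integers have all their coordinates in $X$. By the standard bound for partitions, there are $\exp O(\sqrt j)$ integers of mass at most $j$.

The digit $z_u$ of $z\in\Z$ is the coefficient of $p^{e-1}$ in its $p$-adic expansion. A progression \emph{involves} the coordinates of its modulus. It \emph{has the pair} $(u,a)$ if it prescribes the digit $a$ at $u$. For $a\ne z_u$, the \emph{cell} of $z$ at $(u,a)$ is the class modulo $p^e$ that agrees with $z$ modulo $p^{e-1}$ and has the pair $(u,a)$. A \emph{private point} of a member of a cover lies in no other member.

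\begin{theorem}[Simpson~\cite{Simp}]
If the moduli of a minimal covering system $\cA$ have least common multiple $N$, then $|\cA|\ge\G(N)+1$.
\end{theorem}

We often count objects by describing them. A \emph{description} is a sequence of answers, each assigned a probability by a rule that depends only on the earlier answers. Its \emph{cost} is minus the logarithm of the product of these probabilities. At most $\exp A$ objects have a description of cost at most $A$.

Fix an enumeration of $\Z$, and suppose that part of a minimal cover is known. We can list the other members \emph{greedily}, so that each contains the first point not yet covered. They are then determined by their sequence of moduli. This is a variant of~\cite[Lemma~6.2]{BBMST}.

\subsection{An outline of the proof}
In Section~\ref{sec:explore} we describe a covering system so efficiently that the total cost exceeds the logarithm of the number of frames by only $n^{1/2+o(1)}$. Any feature that allows a larger saving is therefore atypical. In Section~\ref{sec:extract} we deduce that a typical system is a genuine frame on some class, together with $n^{1/2+o(1)}$ progressions covering that class. Section~\ref{sec:top} shows that these last progressions continue the frame.

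The final step is delicate, since a superfluous progression near the end may have almost as many choices as a member of a frame. We therefore need sharp comparisons between the numbers of frames of nearby sizes. These are proved first, in Sections~\ref{sec:moduli} and~\ref{sec:frames}.

\section{Efficient moduli}\label{sec:moduli}

Let $n(y)$ be the mass of the coordinates with $y_u\le y$. Throughout, $x$ is large,
\[
\ell=\log x,\qquad \eta=\ell^{-50},\qquad \kappa=\tfrac12\log2,\qquad P=x\log2,\qquad y_0=x+x^{0.6},
\]
and $\tO$ hides a fixed power of $\ell$. Each result below is proved for all integers $n=n(x)+\tO(x)$. Every large $n$ has this form, with $x\sim(n\log n/\tau)^{1/2}$.

Note that $c_ue\le y_u\le c_u(e+1)$, and that consecutive values of $y_u$ over one prime differ by at most $2c_u$. Hence, for all $u$ and $D>0$,
\begin{equation}\label{eq:succ}
\text{$u$ and its successors $v$ with $y_v\le y_u+D$ have total mass at least $D/2$.}
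\end{equation}

\begin{lemma}\label{lem:primes}
We have $n(y)\sim\tau y^2/(2\log y)$. Let $x/2\le y\le2x$ and $0\le D\le x$.
\begin{itemize}
\item[$(a)$] The coordinates with $y_u\le y$ have $\sum\log p\asymp x\ell$. Their weight is $\gg x/\ell$ and $\ll x$.
\item[$(b)$] The coordinates with $y<y_u\le y+D$ have mass $O(x(D+\ell))$, and have $\sum\log p=\tO(D+\sqrt x)$. If $D\ge x^{0.59}$, then $\gg D/\ell$ of them have $e=1$.
\item[$(c)$] Let $R=\ell^{200}\sqrt x$ and $\Delta=\eta\sqrt x/\ell$. The coordinates over primes in $[R,(1+\eta)R]$ with $y\le y_u\le y+\Delta$ have mass at least $4x$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim and $(a)$ follow from the prime number theorem. In $(b)$, each $e\le O(x)$ contributes at most $Dw_e+1$ coordinates, and each $p$ contributes at most $D/(p-1)+2$. This gives the upper bounds. The lower bound is Huxley's prime number theorem~\cite{Hux} for intervals $[X,X+X^\theta]$ with $\theta>7/12$.

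For $(c)$ we use a theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen~\cite[Proposition~1.12]{MRSTT}. If $I\subseteq[R,2R]$ is an interval and $|Y|\le\exp((\log R)^{5/4})$, then for every fixed $A$,
\[
\sum_{q\in I\text{ prime}}\exp(2\pi iY/q)=\int_I\exp(2\pi iY/r)\frac{dr}{\log r}+O_A\big(R(\log R)^{-A}\big).
\]
When $Y$ is a non-zero multiple of $y$, the integral is $O(R^2/x)$. By the Erd\H{o}s--Tur\'an inequality, there are $\gg\eta\Delta/\ell$ primes $q\in[R,(1+\eta)R]$ with $e+\frac12-y/q\in[\Delta/4R,\Delta/2R]$ for some integer $e$. These have $y_{(q,e)}=(q-1)(e+\frac12)+O(q/e)\in[y,y+\Delta]$, and their mass is $\gg x\ell^{98}$.
\end{proof}

List the coordinates of $N$ in increasing order of $y_u$. Let $W_N$ be the continuous function with $W_N(0)=0$ that has slope $1/y_u$ on an interval of length $c_u$ for each $u$ in turn, and is constant thereafter. Define $W$ in the same way from all coordinates. Thus $W_N(j)$ is the largest weight of a fractional subset of $N$ of mass at most $j$. The function $W-W_N$ is non-decreasing, and $W$ has slope $(1+o(1))/x$ within $\tO(x)$ of $n$. Put
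\[
E_N(n)=\int_0^nW_N-\sum_{u\in N}c_u\kappa_u\qquad\text{and}\qquad E(n)=\max_NE_N(n).
\]

\begin{lemma}\label{lem:E}
Let $0\le\nu\le n$.
\begin{itemize}
\item[$(a)$] $E(n)\ge E(n-\nu)+\int_{n-\nu}^nW-O((\nu+x)\ell)$.
\item[$(b)$] If $f$ is continuous, equals $W_N$ on $[0,n-\nu]$, and has slope at most $1/2x$ afterwards, then $\int_0^nf-\sum_{u\in N}c_u\kappa_u\le E(n)-\nu^2/5x+O((\nu+x)\ell)$.
\item[$(c)$] If $\G(N)\le n$, then $\log N\le\frac16\big(E(n)-E_N(n)\big)+O(x\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be the first coordinate missing from $N$. Then $W-W_{N\cup\{u\}}$ vanishes on $[0,c_u]$, and $(W-W_{N\cup\{u\}})(j+c_u)\le(W-W_N)(j)$ for all $j\ge0$. To prove $(a)$, start from a maximizer for $n-\nu$, and add first missing coordinates until mass $\nu$ has been added or all those with $y_u\le2x$ are present. Each has $c_u\le2x$ and $\kappa_u=O(\ell)$.

The left side of $(b)$ is at most $E(n-\nu)+\int_{n-\nu}^nW-\nu^2/5x$, so $(b)$ follows from $(a)$. For $(c)$, apply $(b)$ with $f=W_N$ and $n-\nu=\G(\{u\in N:y_u\le2x\})$, and note that $\log N\le\nu+O(x\ell)$.
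\end{proof}

We call $N$ \emph{$A$-optimal} (for $n$) if $E_N(n)\ge E(n)-Ax$. A coordinate with $y_u>y_0$ is \emph{surplus}.

\begin{lemma}\label{lem:opt}
Let $N$ be $A$-optimal, where $\ell\le A\le\ell^{30}$.
\begin{itemize}
\item[$(a)$] $W-W_N=O(A)$ on $[0,n]$.
\item[$(b)$] $N$ contains every $u$ with $y_u\le x-x^{0.69}$. Those missing with $y_u\le x-x^{0.595}$ have mass at most $x^{0.82}$.
\item[$(c)$] There are $\gg x^{0.6}/\ell$ primes $p\nmid N$ with $x<y_{(p,1)}\le y_0$.
\item[$(d)$] If $\G(N)\le n$, then, summing over the surplus coordinates of $N$,
\[
\sum c_u(1/y_0-1/y_u)=O(\sqrt A)\qquad\text{and}\qquad\sum c_u(\kappa_u-\kappa)=O(Ax).
\]
In particular every prime factor of $N$ is $O(x\sqrt A)$.
\end{itemize}
Moreover, some $O(1)$-optimal integer has mass at least $n$ and no surplus coordinates.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:E}$(a)$ with $\nu=x$ gives $\int_{n-x}^n(W-W_N)=O(Ax)$. This implies $(a)$ by monotonicity.

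Let $x^{0.595}\le D\le x^{0.7}$, and add to $N$ the first few missing coordinates with $y_u\le x-D$, of mass $\mu\le2x$. This raises $W_N$ by $\gg\mu D/x^2$ on the interval $[n(x-D/2)+2x,n]$, whose length is $\gg xD/\ell$. It raises $\sum c_u\kappa_u$ by only $O(\mu\ell)$. So the mass missing below $x-D$ is $\tO(x^2/D^2)$. Taking $D=x^{0.595}$, and then $D=x^{0.68}$ together with~\eqref{eq:succ}, we obtain $(b)$.

Let $N_0$ be the non-surplus part of $N$. Coordinates that lie beyond $n$ in the list only reduce $E_N(n)$, so $\G(N_0)\le n+O(Ax)$. By $(b)$, the coordinates of $N_0$ with $y_u>x$ have mass $O(x^{1.595})$. Now $(c)$ follows from Lemma~\ref{lem:primes}$(b)$.

Also $\nu:=(n-\G(N_0))_+=O(x^{1.595})$. We may therefore form $N'$ by multiplying $N_0$ by primes from $(c)$ of total mass in $[\nu,\nu+x]$. On $[n-\nu,n]$ let $\phi(j)=w(N_0)+(j-\G(N_0))/y_0-W_N(j)$, and put $\nu'=(n-\G(N))_+$. Then
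\[
E_{N'}(n)-E_N(n)\ge\int\phi+\sum_{u\in N\setminus N_0}c_u(\kappa_u-\kappa)-\kappa\nu'-x.
\]
The function $\phi$ increases from $0$ with slope at most $1/x$, so $\int\phi\ge x\phi(n)^2/2$. Also $\int\phi\ge\nu'^2/2y_0$, so $\kappa\nu'\le\frac12\int\phi+O(x)$. This proves $(d)$, since the first sum there is at most $\phi(n)$. Applied to a maximizer $N$, it also proves the last claim.
\end{proof}

\section{Counting frames}\label{sec:frames}

For integers $0\le t\le x$, define
\[
F_t(n)=\sum_{\G(N)=n-1-t}N\,\Phi(N)\,d(N)^{t+1},\qquad\text{and let}\qquad F(n)=F_0(n).
\]
This section is devoted to the following estimates.

\begin{prop}\label{prop:frames}
\begin{itemize}
\item[$(a)$] $\log F_t(n)=E(n)+O(x\ell)$.
\item[$(b)$] $F(n+1)\ge F(n)\exp\big(W(n)-O(\ell)\big)$.
\item[$(c)$] $F_t(n)\le F_{t'}(n)\exp\big(\kappa(t-t')-(t^2-t'^2)/2x+O(\eta(t-t')+x^{0.12}\ell)\big)$ for $t'\le t$.
\item[$(d)$] $F_t(n)\le x^{0.84t}F(n)$ for $t\le x/2$.
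\end{itemize}
\end{prop}

\subsection{Good frames}
Fix $t$. Write $N_\pi$ for the product of a word $\pi$. Exactly $\exp Q(\pi)$ frames with a given centre have the word $\pi$, where
\[
Q(\pi)=\sum_{u=(p,e)\in\pi}c_u\big(w(\{v:v\text{ precedes }u\})-\log e\big).
\]
If $N=N_\pi$ has mass $n-1-t$, then
\begin{equation}\label{eq:Qtilde}
\tQ(\pi):=Q(\pi)+(t+1)w(N)=E_N(n)-\Inv(\pi),
\end{equation}
where $\Inv(\pi)$ is the sum of $c_uc_v(1/y_u-1/y_v)_+$ over the pairs in which $v$ precedes $u$. Since $\sum_pp^{-2}<1/2$, the sum over all words satisfies
\begin{equation}\label{eq:kraft}
\sum_\pi N_\pi^{-2}<2.
\end{equation}

By~\eqref{eq:kraft}, $F_t(n)\le2\max_\pi N_\pi^3\exp\tQ(\pi)$, so the upper bound in $(a)$ follows from Lemma~\ref{lem:E}$(c)$. For the lower bound, take the sorted word of the integer in the last claim of Lemma~\ref{lem:opt}. Truncate it just below mass $n-1-t$, and pad it with $O(x)$ letters $2$. By Lemma~\ref{lem:opt}$(a)$, the result has $\tQ\ge E(n)-O(x\ell)$.

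Give each frame of size $n-1-t$ the measure $d(N)^{t+1}$, so that the total is $F_t(n)$. Call a frame \emph{good} if the following hold for each of its words $\pi$ and each factorization $\pi=\beta\sigma$.
\begin{itemize}
\item[(G1)] $N$ is $O(\ell)$-optimal and $\Inv(\pi)=O(x\ell)$.
\item[(G2)] $\tQ(\beta\sigma')\le\tQ(\pi)+3\log N_\sigma+\log N_{\sigma'}+\ell$ for every word $\sigma'$ of the same mass as $\sigma$.
\item[(G3)] If $\log N_\sigma\le x^{0.7}$, and $u$ precedes $v$ in $\sigma$ with $c_vw_u\ge x^{0.75}$, then the layer of $v$ involves $u$.
\end{itemize}

All but a proportion $o(1)$ of the measure lies on good frames. For (G1) this follows from the proof of $(a)$. For (G2), fix $\sigma$ and $\sigma'$, and note that failure depends only on $N_\beta$. Comparing with the frames on the same $N_\beta$ that end in $\sigma'$, we see that the failures have measure at most $F_t(n)/(xN_\sigma^2N_{\sigma'}^2)$. Now sum using~\eqref{eq:kraft}. For (G3), there are at most $2\exp(2x^{0.7})$ choices of $\sigma$, and a given $u,v$ fail for a proportion at most $\exp(-c_vw_u)$ of the frames that end in $\sigma$.

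Appending a letter $2$ shows that $\Phi(2N)\ge\Phi(N)d(N)/n$. With (G1) and Lemma~\ref{lem:opt}$(a)$, this proves $(b)$. It also gives
\begin{equation}\label{eq:trivial}
F_t(n)\le nF_{t-1}(n).
\end{equation}

\subsection{The end of a good word}
Let $\pi$ be a word of a good frame on $N$, and let $\sigma$ be a suffix all of whose letters have $y_v\ge x/2$. For any coordinate $u$, set
\[
g(y)=\sum_{v\in\sigma}c_v(1/y-1/y_v)_+\qquad\text{and}\qquad\rho(u)=g(y_u)-\kappa_u.
\]
Note that $\rho$ decreases along successors, and that $g(y_0)=O(\sqrt\ell)$ by Lemma~\ref{lem:opt}$(d)$.

Let $X\subseteq\sigma$ be closed under taking successors in $N$. Let $X'$ consist of the first coordinates missing from $N$ over some primes $p\le2x$ that do not occur in $X$. If $\G(X')\le\G(X)=O(x)$, then
\begin{multline}\label{eq:exchange}
\Inv(\sigma)+\sum_{u\in X'}c_u\rho(u)-\sum_{u\in X}c_u\rho(u)\\
\le4\log N_\sigma+O\Big(\ell\big(1+|X'|+\G(X)-\G(X')\big)+\sum_{u\in X\cup X'}c_u|1-x/y_u|\Big).
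\end{multline}
Indeed, a sorted suffix with set of letters $S$ contributes
\[
\G(S)w(N_\beta)+\frac12\sum_{u,v\in S}\frac{c_uc_v}{\min\{y_u,y_v\}}-\sum_{u\in S}c_u\kappa_u
\]
to $Q$. Sort $\sigma$, delete $X$, insert $X'$, and pad with letters $2$. The linear term for a coordinate $u$ is $\pm c_u(w(N)+\rho(u))$. The quadratic term, the padding and the change in $(t+1)w(N)$ are covered by the error term. Thus~\eqref{eq:exchange} follows from (G2).

\begin{lemma}\label{lem:suffix}
Let $\sigma$ be the shortest suffix of $\pi$ of mass at least $x^{1.6}$. Its letters have $y_u\ge x-2x^{0.69}$, and each of the following is $\tO(x^{0.6})$:
\begin{itemize}
\item[$(a)$] $\log N_\sigma$ and $\Inv(\sigma)$;
\item[$(b)$] the mass of the surplus letters of $\sigma$ over primes $p\le x^{0.55}$;
\item[$(c)$] the mass of the letters outside $\sigma$ with $y_u\ge x-x^{0.6}/\ell$.
\end{itemize}
\end{lemma}

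\begin{proof}
Let $D_1=x^{0.7}$ and $D_2=x^{0.6}$, and let $\sigma_i$ be the shortest suffix of mass at least $xD_i$. Call a letter \emph{$i$-misplaced} if it lies in $\sigma_i$ and $y_u\le x-\ell^2D_i$, or if it lies outside $\sigma_i$ and $y_u\ge x-D_i/\ell$. By Lemmas~\ref{lem:primes}$(b)$ and~\ref{lem:opt}$(b)$, the letters with $y_v\ge x-\ell^2D_i/2$ have mass $\gg\ell xD_i$, while those with $y_v\ge x-2D_i/\ell$ have mass $O(xD_i/\ell)$. Hence an $i$-misplaced letter $u$ lies in inversions that contribute $\gg c_uD_i^2/(x\ell)$. By (G1), the $1$-misplaced letters have mass $\tO(x^{0.6})$.

Suppose that the $i$-misplaced letters have mass $\tO(x^{0.6})$. By~\eqref{eq:succ} and Lemma~\ref{lem:opt}$(b)$, every letter of $\sigma_i$ then has $y_u\ge x-2\max\{x^{0.69},\ell^2D_i\}$. Let $X$ be the set of surplus letters of $\sigma_i$ over primes $p\le x^{0.55}$, and let $\mu=\G(X)$. Lemma~\ref{lem:opt}$(d)$ gives $\mu=O(x)$, and shows that the surplus letters with $e\ge2$ have mass $O(x\ell)$. With Lemma~\ref{lem:primes}$(b)$ we obtain $\log N_{\sigma_i}\le\mu+\tO(D_i)$.

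Choose $X'$ over primes in $[x^{0.6},2x^{0.6}]$, with $0\le\mu-\G(X')\le2x^{0.6}$. We have $\rho\le-0.44\ell$ on $X$ and $\rho\ge-0.41\ell$ on $X'$, so~\eqref{eq:exchange} gives
\[
\Inv(\sigma_i)+0.03\ell\mu\le O(\mu)+\tO(D_i).
\]
Thus $\mu$, $\Inv(\sigma_i)$ and $\log N_{\sigma_i}$ are all $\tO(D_i)$.

We apply this first with $i=1$. Letters of mass only $\tO(x^{0.6})$ with $y_u\ge x-D_1/\ell$ lie outside $\sigma_1$. Counting inversions inside $\sigma_1$, we deduce that the $2$-misplaced letters have mass $\tO(x^{0.6}+D_1x/D_2^2)=\tO(x^{0.6})$. So the argument applies with $i=2$ as well.
\end{proof}

For the rest of the section, $\sigma$ is the suffix in Lemma~\ref{lem:suffix}, and $g$ and $\rho$ are defined from it.

\begin{lemma}\label{lem:rate}
For some prime $q\in[x^{0.12},2x^{0.12}]$, the first coordinate $u$ over $q$ that is missing from $N$ has $\rho(u)\ge-\kappa-O(\eta)$.
\end{lemma}

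\begin{proof}
Lemmas~\ref{lem:primes}$(b)$ and~\ref{lem:suffix}$(c)$ give $g(x-x^{0.6}/2\ell)\ge x^{0.1}$. Suppose that $y\in[x/2,2x]$ and $g(y)\le\ell$. The letters of $\sigma$ with $y_v\ge y-\sqrt x$ then have mass $O(x^{3/2}\ell)$, since those with $y_v\le y+\sqrt x$ have mass $O(x^{3/2})$ and the others contribute $\gg c_vx^{-3/2}$ to $g(y)$. Hence $g$ varies by $O(\eta)$ on $[y-\Delta,y+\Delta]$.

Let $C_1$ be a large constant, and choose $y\in[x-x^{0.6}/2\ell,y_0]$ with $g(y)=\log(x/R)-\kappa-C_1\eta$. The coordinates in Lemma~\ref{lem:primes}$(c)$ lie over distinct primes and have $\rho=-\kappa-C_1\eta+O(\eta)$. Suppose that those in $\sigma$ have mass at least $x$. Take $X'=\{(p,1)\}$ with $p$ as in Lemma~\ref{lem:opt}$(c)$, so that $\rho((p,1))\ge-\kappa$. Let $X$ consist of the last coordinates of $N$ over some of their primes, with $0\le\G(X)-\G(X')\le2R$. The left side of~\eqref{eq:exchange} is then $\gg\eta x$, and by Lemma~\ref{lem:suffix} the right side is $O(x^{0.7})$, a contradiction.

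By Lemma~\ref{lem:suffix}$(c)$, mass at least $2x$ of these coordinates is therefore missing from $N$. Passing to the first missing coordinates over the same primes, we obtain a set $Y$ of mass at least $2x$, on which $\rho\ge-\kappa-O(\eta)$ and $y_u=x+O(x^{0.69})$.

Now suppose that, for each prime $q\in[x^{0.12},2x^{0.12}]$, the first missing coordinate $u$ has $\rho(u)<-\kappa-C_2\eta$, where $C_2$ is a much larger constant. Then $g(y_u)\le\ell$, so $y_u\ge x-x^{0.6}/2\ell$. The coordinates $v\in N$ over $q$ with $y_v\ge y_u-\Delta$ have $\rho(v)\le-\kappa-C_2\eta+O(\eta)$. Let $X$ be the set of these, over all $q$, that lie in $\sigma$. By Lemma~\ref{lem:suffix}$(c)$ we have $\G(X)\asymp\Delta x^{0.12}/\ell$. Choose $X'\subseteq Y$ with $0\le\G(X)-\G(X')\le2R$. The left side of~\eqref{eq:exchange} exceeds $x^{0.61}$ and the right side is $\tO(x^{0.6})$, which is again a contradiction.
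\end{proof}

\subsection{Inserting a letter}
We identify a prefix of a word with its product.

\begin{lemma}\label{lem:insert}
Let $q$ be prime, $\gamma=v_q(N)$ and $u=(q,\gamma+1)$. Let $\cX$ be a set of frames on $0\bmod N$, each of which has a word with a prefix $J$ such that $w(J)+\G(N/J)/y_u\ge\lambda$. If $v_q(J)$ takes at most $b$ values, then
\[
\Phi(qN)\ge b^{-1}|\cX|\exp\big(c_u(\lambda-\kappa_u)\big).
\]
If $q=2$ and each word has $K$ such prefixes, whose odd parts have weights at least $1$ apart, then the bound may be multiplied by $K/2$.
\end{lemma}

\begin{proof}
Given a frame in $\cX$, let $i=v_q(J)+1$, and insert a letter $q$ after $J$. Choose the cofactors of the new layer uniformly at random. The old layers $(q,e)$ with $e\ge i$ become the layers $(q,e+1)$. There are $T=\G(N/J)-c_u(\gamma+1-i)$ later cofactors in layers over other primes. Each of them independently receives the $q$-exponent $i$ with probability $1/(\gamma+2)$. Otherwise its exponent is raised by one if it is at least $i$, and is left alone if not.

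Fix $i$ and the outcome, and suppose that $A$ cofactors of the outcome have $q$-exponent $i$. At most $(\gamma+1)^A$ frames can produce it, each with probability
\[
(d(J)/i)^{-c_u}(\gamma+1)^{-A}\exp(-w_uT).
\]
Since $\log((\gamma+1)/i)\ge(\gamma+1-i)w_u$, these probabilities sum to at most $\exp(-c_u(\lambda-\kappa_u))$. This proves the first claim.

For the second, choose one of the $K$ prefixes uniformly, and require that the new cofactor does not divide the previous one. At least half of the choices remain, and for a given frame the cofactor determines the prefix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}$(c)$]
Let $t\ge2x^{0.12}$. Take a good frame with word $\pi$, and let $u$ be as in Lemma~\ref{lem:rate}. Plot the weights of the prefixes of $\pi$ against their masses and interpolate linearly. Sorting $\sigma$ raises this graph by a function that is $O(1/x)$-Lipschitz and has integral $\Inv(\sigma)$, and so is $\tO(x^{-0.2})$ everywhere. Hence $\pi$ has a prefix $J$ with
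\[
w(J)+\G(N/J)/y_u\ge w(N)+g(y_u)-\tO(x^{-0.2}).
\]
Some prime $q$ serves for measure at least $F_t(n)/x$. Write $c=q-1$, and apply Lemma~\ref{lem:insert} with $b=n$ and $\lambda-\kappa_u=w(N)-\kappa-O(\eta)$. Since $d(qN)=d(N)\exp(c/y_u)$ and $y_u=x+O(x^{0.69})$, we obtain
\[
F_{t-c}(n)\ge F_t(n)\exp\big(c(t/x-\kappa-O(\eta))\big).
\]
Iterate this, and use~\eqref{eq:trivial} for the last $2x^{0.12}$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}$(d)$]
It suffices to show that $F_t(n)\ll x^{0.83}F_{t-1}(n)$. Let $k=\lceil x^{0.13}\rceil$. Take a good frame, and let $\gamma=v_2(N)$, which is $x+O(x^{0.69})$ by Lemmas~\ref{lem:opt} and~\ref{lem:suffix}. Let $B$ be the least divisor of $N$ that is a multiple of $2^{\gamma-k}$ and of every modulus in its own layers. Then $v_2(B)=\gamma-k$, and $B$ is a prefix of some word $\pi$ of the frame. We distinguish two cases.

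\smallskip\noindent\textbf{Case 1:} $\G(N/B)\ge x^{1.3}$. By Lemma~\ref{lem:suffix}, every prefix $J$ with $\G(N/J)\le x^{1.3}$ satisfies the hypothesis of Lemma~\ref{lem:insert} with $q=2$ and $\lambda=w(N)-O(1)$. Since $g(y_0)=O(\sqrt\ell)$, we may take $K\gg x^{0.3}$, and we may take $b=k+1$. So these frames have measure $O(x^{0.83}F_{t-1}(n))$.

\smallskip\noindent\textbf{Case 2:} $\G(N/B)<x^{1.3}$. Call a letter \emph{large} if its prime exceeds $x^{0.9}$. We claim that the other letters of $N\setminus B$ have mass at most $2x$. For such a letter $u$ we have $\kappa_u\ge0.1\ell-O(1)$. The letters after $u$ contribute at most $g(y_0)+o(1)$ to $g(y_u)$. The letters before $u$ contribute at most $1$, except for letters $u$ of total mass at most $\Inv(\sigma)$. So $\rho(u)\le-0.05\ell$, with these exceptions. But the non-large letters of $\sigma$ with $\rho\le-0.05\ell$ have mass at most $x$. Otherwise we could exchange some of them for a prime from Lemma~\ref{lem:opt}$(c)$, and contradict~\eqref{eq:exchange}. This proves the claim.

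Now \emph{reduce} the frame: delete its last $k$ layers over $2$, and forget the $2$-exponents of the cofactors in the layers of $N\setminus B$. If the odd part of $N/B$ has mass $T$, then a reduced frame extends to $(\gamma-k+1)^T$ frames on $N/2^k$. Each of these determines $B$, and hence the reduced frame.

We count the frames of Case 2 with a given reduction. By (G3), the reduction determines the order of the large letters of $N\setminus B$. So each deleted letter has $O(x^{0.4})$ positions among them. If the large letters after it form the set $S$, then its cofactor has at most $d(N)\exp(-w(S))/\gamma$ choices. It also multiplies the number of choices for the forgotten exponents by at most $\exp((\G(S)+2x)/(\gamma-k+1))$. Now
\[
\G(S)/(\gamma-k+1)-w(S)\le g(y_0)+o(1)=O(\sqrt\ell).
\]
There are therefore at most $(\gamma-k+1)^T(x^{-0.55}d(N))^k$ such frames. Hence Case 2 has measure at most $x^{-k/2}F_{t+k}(n)$, which is $o(F_t(n))$ by $(c)$.

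\smallskip
Thus Case 1 has measure $(1-o(1))F_t(n)$, as required.
\end{proof}

We shall use $(c)$ and $(d)$ through the following consequence, in which $(d)$ handles $t\le x^{0.13}$ and $(c)$ handles larger $t$:
\begin{equation}\label{eq:small}
\sum_{1\le t\le\ell^{-48}x}\big(\ell^{46}t/x\big)^tF_t(n)\ll x^{-0.15}F(n).
\end{equation}

\section{Exploring the cover}\label{sec:explore}

Let $\cA$ be a minimal covering system of size $n$, let $N$ be the least common multiple of its moduli, and let $k$ be the number of coordinates of $N$. A progression is \emph{adjacent} to $z$ at $(u,a)$ if this is its only pair that disagrees with $z$. Choose $z$ to maximize the number of pairs at which some member of $\cA$ is adjacent to it, and call this number $n-t$. For each such pair choose one adjacent member $H_{u,a}$. We call it \emph{regular}, and call $u$ its \emph{own} coordinate. The other $t$ members are \emph{irregular}.

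A \emph{box} is given by a non-empty set $R_u$ of digits for each $u\in N$. The pairs $(u,a)$ with $a\notin R_u$ are \emph{excluded}, and the \emph{fixed set} of the box is $J=\{u:|R_u|=1\}$. For $\cB\subsetneq\cA$, an \emph{optimal box} is a box disjoint from all members of $\cB$ that has $\G(J)$ least and, subject to this, is maximal under inclusion. We make a canonical choice of one. By maximality, each excluded pair has a \emph{witness} in $\cB$ that has no other excluded pair. In particular, at most $|\cB|$ pairs are excluded, and $\G(J)\le|\cB|$.

\begin{lemma}\label{lem:slack}
The fixed set of an optimal box satisfies $\G(J)\le n-(t-k)/3$.
\end{lemma}

\begin{proof}
Take a point $\zeta$ of the box, and a witness for each of the $\G(J)$ excluded pairs on $J$. For each of the other $\mu=|\cB|-\G(J)$ members of $\cB$, choose a pair that disagrees with $\zeta$. Let $Y$ be the set of excluded pairs on $J$ that were not chosen and whose witness is not adjacent to $\zeta$. Let $J'$ be the set of their coordinates.

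Form a new box by excluding the chosen pairs and the excluded pairs on $J$, except that one pair of $Y$ is restored on each coordinate of $J'$. In place of each restored pair, exclude another pair at which its witness disagrees with $\zeta$. This pair lies outside $J$. The new box contains $\zeta$, is disjoint from $\cB$, and fixes no coordinate of $J'$. It fixes mass at most $\mu+k$ outside $J$. By optimality, $|Y|\le\G(J')\le\mu+k$. Hence $n-t\ge\G(J)-2\mu-k\ge3\G(J)-2n-k$.
\end{proof}

\begin{prop}\label{prop:typical}
All but $\exp(-x)F(n)$ of the minimal covering systems of size $n$ have an ordering $H_1,\dots,H_n$ and sets $J_1,\dots,J_n\subseteq N$ with the following properties.
\begin{itemize}
\item[$(a)$] The numbers $t$ and $k$, and the prime factors of $N$, are $O(x\ell^3)$.
\item[$(b)$] $J_i$ is the fixed set of an optimal box for $\{H_1,\dots,H_j\}$, for some $j$ with $0<i-j=O(x\ell^3)$. Moreover $H_i$ involves $O(\ell)$ coordinates outside $J_i$.
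\item[$(c)$] For each $V\subseteq N$, there are fewer than $x$ indices $i$ such that $w(J_i\setminus V)\le W(i)-\ell^7$ and the coordinates of $H_i$ in $V$ lie over at most one prime.
\end{itemize}
\end{prop}

\begin{proof}
We give $N$ and $z$, at cost $O(x+k\ell)$, and then reveal $\cA$ in steps. Let $h=\lceil\log_2(4n)\rceil$. Suppose that $j$ members have been revealed, and take their optimal box, with fixed set $J$. Call $u$ \emph{wide} if $|R_u|\ge3$.

\smallskip\noindent\emph{One step.}
Choose $\xi_u\in R_u$ uniformly and independently on the coordinates that are not wide. For wide $v$, let $V_v$ be the set of $a\in R_v\setminus\{z_v\}$ such that $H_{v,a}$ does not exist, involves another wide coordinate, or disagrees with $\xi$. There are two possibilities.

If every $|V_v|\ge2$, choose each $\xi_v\in V_v$ uniformly, and reveal a member containing $\xi$. It is either irregular or involves no wide coordinate. Let $Y$ be the set of its coordinates outside $J$.

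Otherwise some $V_v$ is contained in $\{b\}$, with $b\in R_v\setminus\{z_v\}$. We reveal the \emph{batch} $\{H_{v,a}:a\in R_v\setminus\{z_v,b\}\}$. Let $Y$ be the set of coordinates outside $J\cup\{v\}$ that it involves. Each of them has $|R_u|=2$.

There are at most $3n$ candidates for the member or batch, and each agrees with $\xi$ with probability at most $2^{-|Y|}$. So we may choose $\xi$ with $|Y|\le h$. The revealed members meet the box, and are therefore new. We give the type of step, the set $Y$, the digits of $\xi$ on $Y$, and any $v$ and $b$, at cost $O(\ell^2)$. The members are then determined by their moduli, and each modulus costs at most $w(J)+O(\ell)$. We put $J_i=J$ for the members $H_i$ revealed in this step.

\smallskip\noindent\emph{Most members lie in large batches.}
Let $a_u$ be the number of irregular members that involve $u$ and are revealed when $u\notin J$. Then $\sum_ua_u\le th$. Consider the first step at which $u=(p,e)$ is not wide or has a batch. Before this step, only irregular members involving $u$ have been revealed, so at this step $|R_u|\ge p-a_u$. If $u$ has a batch at this step, and $u^+=(p,e+1)$ is wide or is not in $N$, call it a \emph{main} batch. It has at least $c_u-1-a_u$ members.

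Suppose that $u$ has no main batch. If the step above never occurs, then $u$ is not the own coordinate of any regular member; by Simpson's theorem such coordinates have mass at most $t$. If $u$ is not wide at that step, then $p\le a_u+2$. If $u^+$ is not wide, then $p\le a_{u^+}+2$, because $u^+$ cannot have a batch while $u$ is wide. Since $\G(N)\ge n-t$, all but $O(t\ell+k)$ members lie in main batches.

\smallskip\noindent\emph{The cost.}
In a main batch on $v=(p,e)$, all moduli have $p$-exponent exactly $e$. Each therefore costs at most $w(J\cup Y)-\log e$. Since $\G(J\cup Y)\le j+h$ and $v\notin J\cup Y$, the modulus of $H_i$ costs at most
\begin{equation}\label{eq:allow}
W_N(i+h)-\log e-(i-j)w_v/c_v.
\end{equation}
Let $n^*=n-(t-k)_+/3$ and $f(i)=W_N(\min\{i,n^*\})$. Let $n-\nu$ be the smaller of $n^*$ and $\G(\{u\in N:y_u\le2x\})$. Then $t$, $k$ and the primes of $N$ are $O(\nu+x\ell)$.

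We use~\eqref{eq:allow} for the main batches that end by time $n^*-h$. By Lemma~\ref{lem:slack}, each of the $O((\nu+x\ell)\ell)$ other members $H_i$ costs at most $f(i)+O(\ell^2)$. Over a batch of size $b$, the last two terms of~\eqref{eq:allow} save at least $c_v\kappa_v-O((c_v-b)\ell)$. The total cost is therefore at most
\[
\int_0^nf-\sum_{u\in N}c_u\kappa_u+O\big((\nu+x\ell)\ell^3\big).
\]
By Lemma~\ref{lem:E}$(b)$ and Proposition~\ref{prop:frames}$(a)$, we may discard the systems for which $\nu$ exceeds a large multiple of $x\ell^3$, and then those for which $N$ is not $O(\ell^6)$-optimal. The rest satisfy $(a)$ and $(b)$, and cost at most $E(n)+O(x\ell^6)$. In this bound $H_i$ is charged at least $W(i)-O(\ell^6)$, by Lemma~\ref{lem:opt}$(a)$.

If $(c)$ fails, we give $V$ and $\lceil x\rceil$ offending indices in advance, at cost $O(x\ell^3)$. Each offending $H_i$ can then be described at cost $w(J_i\setminus V)+O(\ell^2)$. This saves $\gg x\ell^7$ in all, so these systems may also be discarded.
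\end{proof}

We call the systems of Proposition~\ref{prop:typical} \emph{typical}, and put $s=\lceil x\ell^8\rceil$.

\begin{lemma}\label{lem:typical}
Let $\cA$ be typical.
\begin{itemize}
\item[$(a)$] Let $\zeta\in\Z$ and $V\subseteq N$, and suppose that at least $s$ of $H_1,\dots,H_j$ agree with $\zeta$ outside $V$. Then all but fewer than $s$ of the later members involve coordinates of $V$ over at least two primes.
\item[$(b)$] If $j\ge2x$ of the moduli divide $J$, then $w(J)\ge W(j-2x)-\ell^7$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\ge j+s/2$. One of the $s$ given members can be a witness for a pair outside $V$ only if that pair is $(u,\zeta_u)$ for some $u$. Hence $\G(J_i\setminus V)\le i-s+k$, and so $w(J_i\setminus V)\le W(i)-\ell^7$. Now apply Proposition~\ref{prop:typical}$(c)$. For $(b)$, apply it with $V=N\setminus J$.
\end{proof}

\section{Extraction of the frame}\label{sec:extract}

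If a family of progressions does not cover $\Z$, its \emph{hull} is the smallest progression containing all the uncovered integers.

\subsection{Hulls are small}

\begin{lemma}\label{lem:cut}
If $\cA$ is typical and $j<n$, then the modulus of the hull of $\{H_1,\dots,H_j\}$ has mass at least $j-O(s\ell)$.
\end{lemma}

\begin{proof}
Let $U$ be the uncovered set. For $\zeta\in U$ let $V(\zeta)=\{(p,e)\in N:\zeta\not\equiv z\bmod p^e\}$, and for $Z\subseteq U$ let $V(Z)=\bigcup_{\zeta\in Z}V(\zeta)$. Take $\lceil\log_2n\rceil+1$ consecutive \emph{bands} of $10s$ indices, the last ending at $j-2s$. (If there is no room, there is nothing to prove.) It suffices to show that fewer than $s$ regular members before the first band have their own coordinate in $V(U)$. Indeed, $N\setminus V(U)$ then has mass at least $j-O(s\ell)$, and it divides the modulus of the hull.

Suppose not. Say that $Z$ \emph{reaches} a band if at least $s$ regular members before that band have their own coordinate in $V(Z)$. Some $Z$ with $|Z|\le s$ reaches the first band, and we may assume that each $V(\zeta)$ with $\zeta\in Z$ is maximal under inclusion among the points of $U$.

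If $Z$ reaches a band, then by Lemma~\ref{lem:typical}$(a)$ at least $8s$ regular members of the band involve $V(Z)$ over two primes. Let $H_{v,a}$ be one of them with $v\notin V(Z)$, and choose $\zeta\in Z$ such that it involves $V(\zeta)$. Change the $v$-digit of $\zeta$ to $a$. By maximality, the new point lies in some $G\in\{H_1,\dots,H_j\}$. Now $G$ has the pair $(v,a)$ and is not $H_{v,a}$, so it is irregular. Moreover $(v,a)$ is its only pair outside $V(Z)$ that disagrees with $z$. So there are at most $t$ such $H_{v,a}$, and at least $2s$ regular members of the band have their own coordinate in $V(Z)$. Split $Z$ into two halves. One of them reaches the next band.

Hence a single point $\zeta\in U$ reaches the last band. Then $8s$ regular members of that band each have a pair $(u,z_u)$ with $\zeta_u\ne z_u$. Exclude all such pairs, which number at most $k$, and one pair disagreeing with $\zeta$ from each other member. This shows that $\G(J_i)\le i-7s$ for all $j-s\le i\le j$, contradicting Proposition~\ref{prop:typical}$(c)$ with $V=\emptyset$.
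\end{proof}

\subsection{The cells of a hull}
From now on $z$ denotes a point of the hull under discussion. Let $\cL$ have hull $z\bmod M$, and let $B\mid M$. Each member of $\cL$ that meets $z\bmod B$ but not $z\bmod M$ lies in a cell of $z$ at some coordinate of $M\setminus B$. We \emph{assign} it to one such cell. A cell is \emph{simple} if exactly one member is assigned to it, and is a \emph{hole} if more than one is.

\begin{lemma}\label{lem:hull}
\begin{itemize}
\item[$(a)$] Every cell at a coordinate of $M\setminus B$ is simple or a hole. The member assigned to a simple cell $\alpha$ over $p$ is $\alpha\cap(z\bmod d_\alpha)$, for some $d_\alpha\mid M$ with $p\nmid d_\alpha$.
\item[$(b)$] If $B\mid J\mid M$ and $J\ne M$, then there is a prime $p$ with $pJ\mid M$ such that $d_\alpha\mid J$ for all the simple cells $\alpha$ at $(p,v_p(J)+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
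Take an uncovered point $\zeta$, and move it into $\alpha$ by changing digits over $p$ only. The new point is covered. A member containing it misses $\zeta$, so lies in $\alpha$, and it lies in no other cell at $M\setminus B$. It is therefore assigned to $\alpha$. If $\alpha$ is simple, then its member contains all these points, for all $\zeta$. This gives $(a)$, by the definition of the hull.

If $(b)$ fails, then for each $p\mid M/J$ choose a simple cell $\alpha$ at $(p,v_p(J)+1)$ with $d_\alpha\nmid J$. Move an uncovered point into all these cells at once. A member covering the new point is assigned to one of them. But the member of each chosen cell misses the point, since $d_\alpha\nmid J$.
\end{proof}

\subsection{Filling the holes}
A \emph{split system} of size $n$ is a pair $(\cF,\cT)$, where $\cF$ is a frame on some class $z\bmod M$, and $\cT$ is a minimal cover of that class of size
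\begin{equation}\label{eq:m}
m=n-\G(M)\in[x\ell^{11}/2,\,2x\ell^{11}].
\end{equation}
Let $t(\cT)=m-1-\sum(p-1)$, where the sum is over the primes $p\ge x/2$ that divide some modulus of $\cT$ but not $M$. Simpson's theorem gives $t(\cT)\ge0$. We count each split system with multiplicity $\ell^{\sqrt{t(\cT)}}$, and write $S(n)$ for the total.

\begin{prop}\label{prop:reduce}
The number of typical systems of size $n$ that are not of the form $\cF\cup\cT$ for a split system of size $n$ is at most
\[
\sum_{1\le b\le O(s\ell)}\exp\big(b(W(n)-\ell^{11}/2)\big)\,S(n-b).
\]
\end{prop}

\begin{proof}
Let $j_0=\lceil n/\ell^2\rceil$ and $j=n-\lceil x\ell^{11}\rceil$. Let $\cL_0$ and $\cL$ consist of the first $j_0$ and the first $j$ members, and let their hulls be $z\bmod M_0$ and $z\bmod M$. By Lemma~\ref{lem:cut}, $\G(M_0)\ge j_0/2$ and $\G(M)\ge j-O(s\ell)$. Apply Lemma~\ref{lem:hull} to $\cL_0$ with $B=1$, and to $\cL$ with $B=M_0$. We call the resulting cells \emph{low} and \emph{high}, respectively.

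Let $\cT\subseteq\cA$ be a minimal cover of $z\bmod M$. It contains $\cA\setminus\cL$ and no assigned member, so it satisfies~\eqref{eq:m}. Put $b=n-\G(M)-|\cT|$. Then $b=O(s\ell)$, and the number $h$ of holes is at most $b$. If $b=0$, then $\cA\setminus\cT$ is a frame by Lemma~\ref{lem:hull}. So assume that $b\ge1$.

Let $\cL^*\subseteq\cL$ be a minimal cover of the complement of $z\bmod M$. It contains $\cA\setminus\cT$, and together with $z\bmod M$ it is a minimal covering system. So the moduli of $\cA\setminus\cT$ divide a multiple $K$ of $M$ with $\G(K)\le j$. The integer $K/M$ is a product of $O(\ell^9)$ primes in $[x/2,n]$ and, by Simpson's theorem for $\cA$, an integer of mass at most $b+t(\cT)$. Given $M$ and $\cT$, it therefore has at most $\exp(O(b\ell^{10}))\ell^{\sqrt{t(\cT)}}$ choices.

\smallskip\noindent\emph{The process.}
We now build a word. Start with $J=1$, and regard the low holes as \emph{filled}. Call a prime $p$ with $pJ\mid M$ \emph{available} if each cell $\alpha$ at $(p,v_p(J)+1)$ is a filled hole or is simple with $d_\alpha\mid J$. While some prime is available, multiply $J$ by the least one.

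Suppose that we get stuck at some $J\ne M$. Then $M_0\mid J$, by Lemma~\ref{lem:hull}$(b)$ for $\cL_0$ and $\gcd(J,M_0)$. Using that lemma for $\cL$, and always taking the least prime, extend $J$ to $J^+$ until $J^+\setminus J$ has $2s$ simple cells or $J^+=M$. Let $Y$ be the set of coordinates of $M\setminus J^+$ with no simple cell whose member involves $J^+\setminus J$.

We claim that $Y$ has fewer than $2s$ simple cells. Otherwise, consider the members of the simple cells at $J^+\setminus J$, and those at $Y$. Each family agrees with $z$ outside its own set of coordinates, and does not involve the other set. Lemma~\ref{lem:typical}$(a)$, applied when one of the families first has $s$ members among $H_1,H_2,\dots$, gives a contradiction. Hence $\G(J^+\cup Y)\le\G(J)+O(s\ell)$.

Take a point not covered by $\cL$, and alter it as follows. For each $p\mid J^+/J$, move it into a cell $\alpha$ at $(p,v_p(J)+1)$ that is an unfilled hole or is simple with $d_\alpha\nmid J$. For each $u\in M\setminus(J^+\cup Y)$, choose a simple cell $(u,a)$ whose member involves $J^+\setminus J$, and set the $u$-digit to $z_u$ or $a$ at random. The new point lies outside the hull. Any member $G\in\cL$ containing it is assigned to a cell that contains it. The members of the simple cells containing it all miss it, by construction, so $G$ is assigned to an unfilled hole $\alpha$. With positive probability, $G$ involves at most $\log_2n$ of the random digits. We \emph{fill} $\alpha$ with such a $G$, put $J_\alpha=J$, and continue the process.

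The modulus of $G$ has all but $\log_2n$ of its coordinates in $J^+\cup Y\cup(K\setminus M)$, a set of mass $\G(J)+O(s\ell)$. At least $\G(J)-h$ moduli divide $J$, and $W$ has slope $O(\ell/x)$ beyond $j_0/4$. By Lemma~\ref{lem:typical}$(b)$, the modulus of $G$ therefore has at most $d(J_\alpha)\exp O(\ell^{10})$ choices, given $J$, $J^+$, $Y$ and $K$.

\smallskip\noindent\emph{The count.}
The \emph{skeleton} of $\cA$ consists of the hull $z\bmod M$, the members of the simple cells, the set of low holes, and the list of high holes in the order in which they are filled. It determines the process. Put $J_\alpha=1$ for the low holes. Choosing a cofactor dividing $J_\alpha$ for each hole completes the skeleton to a frame, in at least $\prod_\alpha d(J_\alpha)/n$ ways. A frame arises from at most $(2n)^h$ skeletons with $h$ holes. Hence, for given $M$ and $h$,
\[
\sum_{\text{skeletons}}\ \prod_\alpha d(J_\alpha)\le(2n^2)^hM\Phi(M).
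\]

Given the skeleton, $\cT$ and $K$, there remain $h+b$ members. One for each high hole was counted above. Each low hole has two members of $\cL_0$, whose moduli have mass at most $2j_0$ by Proposition~\ref{prop:typical}$(b)$. The two together have at most $\exp O(\sqrt{j_0})\le\exp W(j)$ choices. Every other modulus has at most $d(K)\le\exp W(j)$ choices. The greedy listing then determines the residues up to $(2b)!$ possibilities. Since $W(j)\le W(n)-(1-o(1))\ell^{11}$, the bound follows.
\end{proof}

\section{Covering the last class}\label{sec:top}

In this section $M$ and $m$ satisfy~\eqref{eq:m}. Call $M$ \emph{efficient} if it is $\ell^{23}$-optimal for $\G(M)$. By Lemma~\ref{lem:opt}$(b)$, if $M$ is efficient then every coordinate $u\notin M$ satisfies
\begin{equation}\label{eq:ratio}
w_u\le\big(1+O(x^{-0.31})\big)c_u/x.
\end{equation}
We call such a coordinate \emph{new} if $e=1$, and \emph{old} otherwise.

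Inefficient $M$ may be ignored. Indeed,~\eqref{eq:kraft} and Lemma~\ref{lem:E} give, for such $M$,
\[
M\Phi(M)\exp\big(mW(n)\big)\le\exp\big(E(n)-x\ell^{23}/3\big).
\]
By the greedy listing there are at most $\exp(mW(n)+O(\sqrt m))$ choices for $\cT$, so these $M$ contribute at most $\exp(-x)F(n)$ to $S(n)$. By~\eqref{eq:kraft}, the frames having a word with such a prefix $M$ contribute at most the same amount to $F(n)$.

\subsection{Blocks}
A \emph{block} $(M;p_1,\dots,p_r)$ consists of an integer $M$ and distinct primes $p_i\nmid M$, with $|p_i-P|\le\ell^{-48}x$ and $\ell^{11}/2\le r\le3\ell^{11}$. Put $N_*=Mp_1\cdots p_r$ and $t=n-1-\G(N_*)$. The frames \emph{of the block} are the frames with modulus $N_*$ that have a word ending in $p_1\dots p_r$. Their contribution to $F_t(n)$ is
\[
\Lambda=N_*\,\Phi(M)\,d(N_*)^{t+1}\prod_{k=1}^r\big(2^{k-1}d(M)\big)^{p_k-1}.
\]

Call such a frame \emph{generic} if, for each $k$, every prime factor of $Mp_1\cdots p_{k-1}$ divides at least two cofactors in the layer of $p_k$. All but a proportion $\exp(-x/3)$ of the frames of a block are generic. In a generic frame, $p_r$ is the only prime $q$ that divides exactly $q-1$ moduli. Removing its layer, we can recognize $p_{r-1}$, and so on. Hence
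\begin{equation}\label{eq:blocks}
\sum_{\text{blocks with given }t}\Lambda\ll\ell^{11}F_t(n).
\end{equation}

Define $\Psi=\Psi(M)=mw(M)+m^2/2x-\kappa m$. Extend an efficient $M$ to a block with $0\le t<x$, using primes from Lemma~\ref{lem:opt}$(c)$. Since $m=rP+t+O(x^{0.61})$ and $\log2=P/x$, this block has
\[
\Lambda\ge M\Phi(M)\exp\big(\Psi+\kappa t-t^2/2x-O(x^{0.7})\big).
\]
By~\eqref{eq:blocks} and Proposition~\ref{prop:frames}$(c)$, it follows that
\begin{equation}\label{eq:Psi}
\sum_{M\text{ efficient}}M\Phi(M)\exp\Psi(M)\le F(n)\exp O(\eta x).
\end{equation}

\subsection{Most covers are layered}
Let $M$ be efficient and let $\cT$ be a minimal cover of $M\Z$ of size $m$. Let $N$ be the least common multiple of $M$ and the moduli of $\cT$. Given an order $p_1,\dots,p_r$ of the new primes of $N$, the \emph{level} of a member is the largest $k$ such that $p_k$ divides its modulus, or $0$ if there is none. Let $U_k$ be the part of $M\Z$ not covered by the members of level at most $k$.

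We say that $\cT$ is \emph{layered} if $t(\cT)\le\ell^{-48}x$ and, for some order, $(M;p_1,\dots,p_r)$ is a block and each $U_k$ with $k<r$ lies in a single class modulo $p_1\cdots p_k$.

\begin{lemma}\label{lem:layered}
At most $2\exp(\Psi-\ell\eta x)$ of these covers are not layered.
\end{lemma}

\begin{proof}
We give $N$, at cost $O(\sqrt m)$, and reveal $\cT$ in steps. Call a prime \emph{small} if it is at most $x^{0.4}$. The coordinates of $N\setminus M$ over the other primes are initially \emph{open}, and are \emph{closed} one at a time. Let $K$ be the set of closed coordinates. Revealed members will never involve an open coordinate.

\smallskip\noindent\emph{One step.}
Let $\zeta$ be the first uncovered point of $M\Z$. Each revealed member that agrees with $\zeta$ on $K$ lies in a cell of $\zeta$ at a coordinate outside $M$ over a small prime. Assign it to one such cell. For each small $q$, let $f_q>v_q(M)$ be least such that some cell at $(q,f_q)$ has no assigned member. Form $\xi$ from $\zeta$ by moving into the first such cell for every $q$, and choosing the higher digits over $q$ uniformly at random. Let $T$ be the set of coordinates $(q,e)$ with $q$ small and $v_q(M)<e<f_q$.

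Call a member \emph{live} if it agrees with $\xi$ on all coordinates that are not open. No revealed member is live. With probability at least $1/2$, there is no step at which a live member has $q$-exponent greater than $f_q+10\ell$ for some small $q$. We call the random digits \emph{successful} in this case. By averaging, it suffices to show that, for any successful digits, a cover that is not layered has a description of cost at most $\Psi-\ell\eta x$. The digits are regarded as known.

If some live member involves no open coordinate, we reveal it; this is a \emph{single} step. Otherwise, call a pair $(u,a)$ with $u$ open a \emph{unit} if some live member has this pair and involves no other open coordinate. Call it \emph{popular} if at least $x^{0.1}$ members have this pair and involve at most five open coordinates. Let $L=\lceil x^{0.2}\rceil$. We claim that, for some prime, the first open coordinate $u$ has fewer than $L$ pairs that are neither units nor popular.

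If not, choose each first open digit uniformly from $L$ such values, and the other open digits uniformly. For each live member, consider the event that it agrees with these digits, using only six of its open coordinates if it has more. Each event concerns at most six primes. The events concerning a given prime have total probability at most $Lx^{0.1}L^{-2}+mL^{-6}=o(1)$. By the local lemma, in the form in which each event and its neighbours have total probability at most $1/4$ (see~\cite{MR}), all the events can be avoided. This gives an uncovered point of $M\Z$, which is impossible.

We reveal one live member for each unit on $u$, as a \emph{batch}, and close $u$. There are at most $m/(x^{0.4}-1)$ batches. A member is counted towards popularity for at most five coordinates, so the batches omit $O(x^{0.91})$ digits in all. The types of all the steps, the coordinates $u$ and the omitted digits therefore cost $\tO(x^{0.91})$. Given these, each revealed member is determined by its modulus.

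\smallskip\noindent\emph{The cost of the moduli.}
At most one member of each batch agrees with $\zeta$ on $K$. Hence $\G(T)$ is at most $|K|$ plus the number of earlier single steps. Write $a=m-\G(N/M)$. When $j$ members have been revealed, we have
\begin{equation}\label{eq:level}
\G(K\cup T)\le j+O(x^{0.91}).
\end{equation}
Also $\G(K\cup T)\le m-a$, and before a batch on $u$ we have $\G(K\cup T)+c_u\le m-a$.

Call a revealed member \emph{high at $q$} if its $q$-exponent is at least $f_q-1$ at the step that reveals it. We give a modulus a probability proportional to $x^{0.1i}$, where $i$ is the number of small primes at which it is high. Since $f_q\gg x/q$, the normalizing factor from the small primes is
\[
\prod_q\big(f_q+O(\ell x^{0.1})\big)\le\exp\big(O(x^{-0.1})\big)\prod_qf_q.
\]
By~\eqref{eq:ratio}, the modulus costs at most $w(M)+\G(K\cup T)/x-0.1i\ell+O(x^{-0.1})$. In a batch on $(p,e)$ it costs $\log e$ less.

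Let $q$ be small and $e>v_q(M)$. The first revealed member that lies in a given class modulo $q^e$ is high at $q$. Otherwise that class would contain the cells at $(q,f_q-1)$, and hence an earlier member. So, at any step, the number of incidences of high members with small primes so far is at least $\G(T)$. At the end, it is at least the mass of $N\setminus M$ over small primes. To see this, take a private point of a member of largest $q$-exponent, and note that each of its cells at a coordinate of $N\setminus M$ over $q$ contains a member.

We now sum the costs. A batch on $u=(p,e)$ saves about $c_u^2/2x+c_u\log e$ compared with charging $w(M)+\min\{j,m-a\}/x$ to the $j$th member. By~\eqref{eq:ratio}, this saving is at least $c_u\kappa_u$, up to a negligible error. Let $\kappa'_u=0.1\ell$ over small primes, and $\kappa'_u=\kappa_u$ otherwise. The total cost is at most
\begin{equation}\label{eq:first}
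\Psi+\kappa a-\frac{a^2}{2x}-\sum_{u\in N\setminus M\text{ old}}c_u(\kappa'_u-\kappa)+O(x^{0.95}).
\end{equation}

Here $\kappa a-a^2/2x\le0.0601x$. An old coordinate with $e\le8$ has $c_u\ge0.117x$ and $\kappa'_u-\kappa\ge0.549$. One with $e\ge9$ has $\kappa'_u-\kappa\ge1.9$. So~\eqref{eq:first} is less than $\Psi-0.003x$, unless all old coordinates have $e\ge9$ and their total mass is at most $x/30$. We may assume that this holds. We may also assume that $N$ has a new prime, since otherwise $a\ge m-x/30$.

\smallskip\noindent\emph{A second description.}
Let $p_1,\dots,p_r$ be the new primes in the order in which they are closed. Follow the process above until $p_r$ has been closed, and suppose that $a'$ members then remain. Let $a_1$ be the number of single steps so far, and let $a_2$ be the number of members so far in batches on old coordinates.

Let $\mu$ be the value of $\G(T)$ at the last batch. The high members have saved at least $0.1\ell\mu$. The last batch saves a further $0.69(a_1-\mu)_+-O(x^{0.91})$, because~\eqref{eq:level} can be improved by $(a_1-\mu)_+$ at that step. Together these savings exceed $(\kappa+\frac13)a_1-O(x^{0.91})$. Also, for a new coordinate, $c_u^2/2x=\kappa c_u+c_u(c_u-P)/2x$.

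Each remaining modulus divides $N$, and $w(N)\le w(M)+(m-a')/x+1/30+O(x^{-0.08})$. If we list the remaining members greedily, the total cost is therefore at most
\begin{equation}\label{eq:second}
\Psi-\frac13\Big(a_1+a_2+\sum_k(p_k-P)_+\Big)+0.38a'-\frac{a'^2}{2x}+O(x^{0.95}).
\end{equation}
Note that $0.38a'-a'^2/2x\le0.0722x$.

For $i<k$, divisibility by $p_i$ costs $\log2$ for each member of the batch of $p_k$. If fewer than a quarter of the moduli in this batch were divisible by $p_i$, we could save $(\frac34\log3-\log2-o(1))P>0.09x$. So we may assume that
\begin{equation}\label{eq:quarter}
\text{for all $i<k$, at least $0.173x$ moduli in the batch of $p_k$ are divisible by $p_i$.}
\end{equation}

We next save $0.65$ on each of the first $\min\{a',0.17x\}$ remaining members, at an extra cost of $O(\ell)$. Let $\xi^{(k)}$ be the point $\xi$ used for the batch of $p_k$, and let $Z$ be the class of $\xi^{(r)}$ modulo $M'=Mp_1\cdots p_{r-1}$. First cover $Z$ greedily. At most one of the members so revealed contains $Z$, and the others have moduli not dividing $M'$. The proportion of such moduli among the divisors of $N$ is at most $1-\frac12\exp(-1/30-o(1))<\exp(-0.65)$.

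Once $Z$ is covered, take the first uncovered point, and consider the \emph{line} obtained by varying it modulo $p_r$. The point differs from $\xi^{(r)}$ modulo some $p_i$ with $i<r$. By~\eqref{eq:quarter}, the line has at least $0.003x$ uncovered points, as long as fewer than $0.17x$ of the remaining members have been revealed. If some member contains the line, reveal it; its modulus is coprime to $p_r$. Otherwise reveal a member for each uncovered point of the line; these are distinct, and their moduli are divisible by $p_r$. In both cases each modulus has $d(N)/2$ choices. The second case occurs only $O(1)$ times in our range.

We may thus replace $0.38a'-a'^2/2x$ in~\eqref{eq:second} by $-\min\{a'/4,x/30\}$. We are done unless
\[
a_1+a_2+a'+\sum_k(p_k-P)_+=O(\ell\eta x).
\]
In that case $(M;p_1,\dots,p_r)$ is a block and $t(\cT)\le\ell^{-48}x$. Moreover, only $o(x)$ members lie outside the batches of $p_1,\dots,p_r$.

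Finally, suppose that some $\zeta\in U_{k-1}$ differs from $\xi^{(k)}$ modulo $p_i$, where $i<k\le r$. By~\eqref{eq:quarter}, there are at least $x/6$ ways to alter $\zeta$ modulo $p_k$ so as to obtain a point of $U_k$. If $k<r$, one of these points differs from $\xi^{(k+1)}$ modulo $p_k$, and we can repeat the argument. We conclude that $U_r\ne\emptyset$, which is false. So $\cT$ is layered.
\end{proof}

\subsection{Counting layered covers}
Call a family \emph{pure} if it consists of a generic frame of a block, with centre $z$ say, and a progression $z\bmod d$ with $p_r\mid d\mid N_*$.

\begin{prop}\label{prop:top}
We have $S(n)\ll\ell^{11}F(n)/x$. The split systems for which $\cF\cup\cT$ is not pure contribute $O(x^{-1.1}F(n))$ to $S(n)$.
\end{prop}

\begin{proof}
The multiplicities are at most $\exp(x^{0.6})$. So, by Lemma~\ref{lem:layered} and~\eqref{eq:Psi}, we need only consider efficient $M$ and layered $\cT$. Fix the block, so that $t=t(\cT)$. Then $N=Gp_1\cdots p_r$, where $M\mid G$, $\G(G/M)\le t$, and every prime factor of $G$ divides $M$.

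Choose $z\in U_{r-1}$ divisible by $p_r$. Let $M_k$ be the largest divisor of $G$ such that $U_k\subseteq z\bmod M_k$, for $0\le k<r$. The \emph{fibres} of level $k\ge1$ are the sets $U_{k-1}\cap(b\bmod p_k)$, where we omit the residue of $z$ if $k<r$. There are $m-t$ fibres. Each is covered by the members of level $k$ that lie in $b\bmod p_k$, and we call it \emph{simple} if there is just one of these. That member contains the fibre, so has at most $2^{k-1}d(M_{k-1})$ choices.

Suppose that level $k$ has $h_k$ non-simple fibres, and has $t_k$ more members than fibres. Then $\sum t_k=t$ and $h:=\sum h_k\le t$. Apart from the members of simple fibres, level $k$ has $t_k+h_k$ members. Each of them involves $G\setminus M$. Otherwise it would contain all of $U_{k-1}\cap(b\bmod p_k)$ for some $b$ (all of $M\Z$, if $k=0$), and so would either belong to a simple fibre or make $U_k$ empty with $k<r$. By~\eqref{eq:ratio}, its modulus has at most $2^k(d(G)-d(M))\le2^kd(M)\cdot2t/x$ choices.

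Altering one digit of $z$ in $M_k\setminus M$ gives a point outside $U_k$. It is covered by a member of level at most $k$ that is adjacent to $z$ at the altered pair, and that belongs to no fibre. So $\G(M_k/M)\le t_0+\dots+t_k$. By~\eqref{eq:ratio} and the definition of a block,
\[
\prod_{k=1}^r\big(d(M_{k-1})/d(M)\big)^{p_k}\le\exp(O(t))\prod_{k=0}^r2^{(r-k)t_k}.
\]

We now count. There are at most $\exp(O(t))\,r^tp_1\cdots p_{r-1}$ choices for $G$, the $M_k$, and $z$ modulo $N$. There are $\binom mh$ choices for the non-simple fibres. We give the members of the simple fibres, and list the others greedily; their sequence of levels has at most $(r+1)^{2t}$ choices. Multiplying by $M\Phi(M)$, the number of split systems for this block is at most
\[
\frac{\Lambda}{2p_r}\sum_{h\le t}\binom mh\Big(\frac{4t}{x}\Big)^h\Big(\frac{O(r^3t)}{x}\Big)^t\le\frac{\Lambda}{2p_r}\Big(\frac{O(r^4t)}{x}\Big)^t.
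\]
Including the multiplicity, this is at most $(\ell^{46}t/x)^t\Lambda/2p_r$. By~\eqref{eq:blocks} and~\eqref{eq:small}, the terms with $t\ge1$ contribute $O(x^{-1.1}F(n))$.

If $t=0$, then all fibres are simple, and $\cF\cup\cT$ consists of a frame of the block and a progression $z\bmod d$ with $p_r\mid d\mid N_*$. There are at most $\Lambda/2p_r$ such systems, and all but $\exp(-x/3)\Lambda$ of them are pure. Now apply~\eqref{eq:blocks} again.
\end{proof}

\section{Proof of Theorems~\ref{thm:count} and~\ref{thm:structure}}

It remains to count the pure systems, and to check that they are usually minimal.

\begin{lemma}\label{lem:pure}
There are $(1+o(1))F(n)/2P$ pure minimal covering systems of size $n$.
\end{lemma}

\begin{proof}
Removing any one of the $p_r$ members with modulus divisible by $p_r$ from a pure system leaves a frame. In this frame $p_r$ is the only prime $q$ that divides exactly $q-1$ moduli. The removed member is then one of $d(N_*)/2$ possibilities. This gives the upper bound.

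For the lower bound, we first show that all but $o(F(n))$ of the measure $F(n)$ lies on frames of blocks. Take a word of a good frame, let $\sigma$ be its shortest suffix of mass at least $x\ell^{11}$, and let $M$ be the complementary prefix. We may assume that $M$ is efficient. By~\eqref{eq:ratio}, the contribution of $\sigma$ to $Q$, plus $w(N)$, is at most
\[
\Psi(M)-\sum_{u\in\sigma\text{ old}}c_u(\kappa_u-\kappa)-\frac13\sum_{u\in\sigma\text{ new}}(c_u-P)_++O(x^{0.95}).
\]
Old letters satisfy $3\log p\le c_u(\kappa_u-\kappa)/2$. So, by~\eqref{eq:kraft} and~\eqref{eq:Psi}, we may assume that the new letters $p_1,\dots,p_r$ form a block with $M$, and that the old letters have mass $t\le\ell^{-48}x$.

There are at most $(O(r))^t$ ways to insert the old letters into the block. Consider an old letter $u$ that is followed by $i$ new ones. Each of its cofactors has $O(2^{-i}d(N_*)t/x)$ choices. It multiplies the number of choices for the later new layers by at most $(O(2^i))^{c_u}$. It also multiplies the number of centres by at most $2^{c_u}$. So these frames have measure at most $(\ell^{46}t/x)^t\Lambda$. By~\eqref{eq:blocks} and~\eqref{eq:small}, the terms with $t\ge1$ contribute $o(F(n))$.

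By~\eqref{eq:blocks}, we may also assume that the frame is generic, and that every coordinate $u$ of $M$ is involved in one of the last $r$ layers. Indeed, $w_u\gg1/x\ell$ by (G1) and Lemma~\ref{lem:opt}$(d)$, so the latter fails for a proportion at most $n\exp(-\Omega(\ell^{10}))$ of the frames of the block.

Add to such a frame, with centre $z$, any progression $z\bmod d$ with $p_r\mid d\mid N_*$. We claim that the resulting covering system is minimal. The added member is needed to cover $z$. Let $H$ be the member of the frame in the cell $\alpha_0$. Choose cells $\alpha_0,\alpha_1,\dots,\alpha_i$, over distinct primes and ending at $p_r$, such that the member of each cell involves the coordinate of the previous one. Move $z$ into all these cells. The resulting point lies in $H$ and in no other member, which proves the claim.

In this system $p_r$ is the only prime $q$ that divides exactly $q$ moduli. So the system arises in at most $p_r=(1+o(1))P$ ways, and the lower bound follows.
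\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:structure}]
For $b=O(s\ell)$, Propositions~\ref{prop:top} and~\ref{prop:frames}$(b)$ give
\[
S(n-b)\le F(n-b)\le F(n)\exp\big(-bW(n)+O(b\ell^9)\big).
\]
The sum in Proposition~\ref{prop:reduce} is therefore at most $F(n)\exp(-\ell^{10})$. By Propositions~\ref{prop:typical} and~\ref{prop:top}, all but $O(x^{-1.1}F(n))$ minimal covering systems of size $n$ are pure. Lemma~\ref{lem:pure} now gives $C(n)\sim F(n)/(2x\log2)$, and shows that the proportion of exceptions is $O(x^{-0.1})$. Both theorems follow, since $x\sim(n\log n/\tau)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The quantity $Q(N)$ is the largest value of $Q(\pi)$ over the words with product $N$. The proof of Proposition~\ref{prop:frames}$(a)$ shows that $\max Q(N)=E(n)+O(x\ell)$, so $\log F(n)\le\max Q(N)+O(x\ell)$. A maximizer $N$ is $O(\ell)$-optimal, so $\log N\gg x\ell$ by Lemmas~\ref{lem:primes}$(a)$ and~\ref{lem:opt}$(b)$. Since $F(n)\ge N\exp Q(N)$, the first claim follows.

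The coordinates with $y_u\le x$ have $\sum c_u\kappa_u=O(n)$, so $E(n)=\int_0^nW+O(n)$. Let $b=\tau^{-1}\sum_ew_e^2\log(1/w_e)$. Summing the prime number theorem over $e$, we obtain
\[
n(y)=\frac{\tau y^2}{2\log y}\Big(1+\frac{b+\frac12+o(1)}{\log y}\Big)\qquad\text{and}\qquad W(n(y))=\frac{\tau y}{\log y}\Big(1+\frac{b+1+o(1)}{\log y}\Big).
\]
Hence $W(j)^2=4\tau j/(\log j+\log\log j-\log\tau-3-2b+o(1))$, and integration gives the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} R.~Aharoni and N.~Linial, Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas, \emph{J. Combin. Theory Ser. A} \textbf{43} (1986), 196--204.

\bibitem{BBMST} P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba, The structure and number of Erd\H{o}s covering systems, \emph{J. Eur. Math. Soc.} \textbf{26} (2024), 75--109.

\bibitem{E50} P.~Erd\H{o}s, On integers of the form $2^k+p$ and some related problems, \emph{Summa Brasil. Math.} \textbf{2} (1950), 113--123.

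\bibitem{E52} P.~Erd\H{o}s, On a problem concerning congruence systems (Hungarian), \emph{Mat. Lapok} \textbf{3} (1952), 122--128.

\bibitem{H} B.~Hough, Solution of the minimum modulus problem for covering systems, \emph{Ann. of Math.} \textbf{181} (2015), 361--382.

\bibitem{Hux} M.~N.~Huxley, On the difference between consecutive primes, \emph{Invent. Math.} \textbf{15} (1972), 164--170.

\bibitem{MRSTT} K.~Matom\"aki, M.~Radziwi\l\l, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, Singmaster's conjecture in the interior of Pascal's triangle, \emph{Q. J. Math.} \textbf{73} (2022), 1137--1177. Numbering as in arXiv:2106.03335.

\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{R} R.~W.~Robinson, Counting labeled acyclic digraphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 239--273.

\bibitem{Simp} R.~J.~Simpson, Regular coverings of the integers by arithmetic progressions, \emph{Acta Arith.} \textbf{45} (1985), 145--152.

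\bibitem{Z} \v S.~Zn\'am, On properties of systems of arithmetic sequences, \emph{Acta Arith.} \textbf{26} (1975), 279--283.

\end{thebibliography}

\end{document}
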